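# Upper curvature bounds from the parallelogram law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a locally geodesic metric space has curvature at most $K$ if and only if its small quadrilaterals satisfy the parallelogram inequality, with the Riemannian curvature correction, up to an error $o(\mathrm{diam}^4)$. We deduce that the $K$-Euler inequality characterizes $\mathrm{CAT}(K)$ spaces for every $K\ne0$, with no restriction on the diameter. This answers a question of Berg and Nikolaev. We also show that their quadrilateral cosine condition implies $\mathrm{CAT}(K)$ without their diameter bound $\pi/(2\sqrt K)$, and we determine exactly which geodesic spaces of diameter at most $\pi/\sqrt K$ satisfy it.

## 1. Introduction

Write $|xy|$ for distance and $M_K$ for the model plane of curvature $K$. Put $D_K=\pi/\sqrt K$ if $K>0$, and $D_K=\infty$ otherwise. Let $\operatorname{sn}$ solve $u''+Ku=0$, $u(0)=0$, $u'(0)=1$, and put
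$$\operatorname{cs}=\operatorname{sn}',\qquad \operatorname{ct}=\operatorname{cs}/\operatorname{sn},\qquad \operatorname{md}t=\int_0^t\operatorname{sn}.$$
Thus $\operatorname{cs}=1-K\operatorname{md}$.

A space is *$D_K$-geodesic* if any two points at distance less than $D_K$ are joined by a geodesic. It is *locally geodesic* if every point has a neighbourhood any two points of which are joined by a geodesic of the space. The terms $\mathrm{CAT}(K)$ and *curvature $\le K$* (locally $\mathrm{CAT}(K)$) are used as in [BH]. Neither completeness nor local compactness is assumed.

For a quadruple $(A,B,C,D)$, with repetitions allowed, let $a,b,c,d$ be the consecutive sides and let $e=|AC|$, $f=|BD|$ be the diagonals. Put
$$Q=a^2+b^2+c^2+d^2-e^2-f^2,\qquad S=\tfrac1{16}\left(4e^2f^2-(a^2-b^2+c^2-d^2)^2\right).$$
For a Euclidean parallelogram, $Q=0$ and $S$ is the squared area.

### Known results

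Berg and Nikolaev [BN1] proved that a geodesic space is $\mathrm{CAT}(0)$ if and only if $Q\ge0$ for all quadruples. Sato [Sa] gave a short proof. Lebedeva, Petrunin and Zolotov [LPZ] extended the result to every single quadratic inequality of negative type $(2,2)$. These results concern $K=0$ and exact inequalities. Lower curvature bounds are treated in [LP].

Now let $K\neq0$. Given points $A,A',B,B'$, put
$$x=|AA'|,\quad y=|BB'|,\quad a=|AB|,\quad b=|A'B'|,\quad d=|A'B|,\quad f=|AB'|. \tag{1.1}$$
For $0<x,y<D_K$ and $a<D_K$, the *$K$-quadrilateral cosine* is
$$\operatorname{cosq}_K(\overrightarrow{AA'},\overrightarrow{BB'})=\frac{N}{K\operatorname{sn}x\operatorname{sn}y},\qquad N=\operatorname{cs}b+\operatorname{cs}x\operatorname{cs}y-\frac{(\operatorname{cs}x+\operatorname{cs}d)(\operatorname{cs}y+\operatorname{cs}f)}{1+\operatorname{cs}a}.$$
The *upper condition* says that always $\operatorname{cosq}_K\le1$. The *lower condition* says that always $\operatorname{cosq}_K\ge-1$.

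The main theorem of [BN2] states that for a geodesic space, **of diameter at most $D_K/2$ when $K>0$**, each of these conditions is equivalent to $\mathrm{CAT}(K)$. An example there shows that larger $\mathrm{CAT}(K)$ spaces can violate both conditions.

The same paper proves that $\mathrm{CAT}(K)$ spaces satisfy the *$K$-Euler inequality*: for every quadruple $(A,B,C,D)$ of perimeter less than $2D_K$,
$$\frac1K\Big(4\operatorname{cs}\tfrac e2\operatorname{cs}\tfrac f2-\operatorname{cs}a-\operatorname{cs}b-\operatorname{cs}c-\operatorname{cs}d\Big)\ge0. \tag{$E_K$}$$
The converse is left open there, and to my knowledge it has remained open. Further necessary four-point inequalities for $K>0$ were recently found by Schötz [Sc] and by Boukhateb, Brunel and Stromme [BBS]. The classical four-point characterization of $\mathrm{CAT}(K)$ [BH, II.1.11] assumes a full comparison quadrilateral in $M_K$ for each quadruple.

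### New results

We say that $X$ satisfies $(P_K)$ if, for every $\varepsilon>0$, every point has a neighbourhood in which all quadruples satisfy
$$Q+\tfrac K3S\ge-\varepsilon\operatorname{diam}\{A,B,C,D\}^4. \tag{$P_K$}$$

**Theorem 1.** *Let $K\in\mathbb R$. A locally geodesic space has curvature $\le K$ if and only if it satisfies $(P_K)$.*

Even for $K=0$ this weakens the local hypothesis of [BN1]. The error term is optimal, since an error $O(\mathrm{diam}^4)$ would admit $M_{K'}$ for every $K'>K$.

**Theorem 2.** *Let $K\ne0$. A $D_K$-geodesic space, of any diameter, is $\mathrm{CAT}(K)$ if and only if it satisfies $(E_K)$.*

**Theorem 3.** *(a) Let $K\neq0$. A $D_K$-geodesic space, of any diameter, that satisfies the upper or the lower condition is $\mathrm{CAT}(K)$.*

*(b) Let $K>0$, and let $X$ be a geodesic space with $\operatorname{diam}X\le D_K$. Then the upper and lower conditions are equivalent. They hold if and only if $X$ is $\mathrm{CAT}(K)$ and has the following property.*

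> **(R)** *Every triangle has perimeter at most $2D_K$. Every triangle of perimeter less than $2D_K$ that has two sides of total length greater than $D_K$ is isometric to its comparison triangle.*

Property (R) is vacuous when $\operatorname{diam}X\le D_K/2$, so (b) contains the main theorem of [BN2] for $K>0$. Section 5 gives non-spherical examples with diameter arbitrarily close to $D_K$.

### Standard facts used

* **(F1)** A $D_K$-geodesic space is $\mathrm{CAT}(K)$ if and only if, in each triangle of perimeter less than $2D_K$, distances from a vertex to points of the opposite side are at most the comparison distances [BH, II.1.7].
* **(F2)** Gluing two $\mathrm{CAT}(K)$ spaces along isometric complete convex subsets gives a $\mathrm{CAT}(K)$ space (Reshetnyak; [BH, II.11.1]).
* **(F3)** A $D_K$-geodesic space of curvature $\le K$ is $\mathrm{CAT}(K)$ if its geodesics of length less than $D_K$ are unique and depend continuously on their endpoints (Aleksandrov's patchwork; [BH, II.4.9 and II.1.7]).
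* **(F4)** The Euclidean cone over a $\mathrm{CAT}(1)$ space is $\mathrm{CAT}(0)$ (Berestovskii; [BH, II.3.14]). In a $\mathrm{CAT}(0)$ space, $|d^2+f^2-a^2-b^2|\le2xy$ in the notation (1.1) (Reshetnyak; see [BN1]).
* **(F5)** Consider a triangle of perimeter less than $2D_K$ in a $\mathrm{CAT}(K)$ space. If the distance from a vertex to an interior point of the opposite side equals the comparison distance, then the triangle is isometric to its comparison triangle (Aleksandrov; see [BN2, §7] and [BH, II.2.9–2.10]).

### Asymptotic convention

A sequence of configurations of points and geodesics is *shrinking* if there is a point of $X$ such that the sequence eventually lies in each of its neighbourhoods. Estimates such as $F\le o(r^4)$ and $F\le O(r^4)$ are asserted along all shrinking sequences, for all choices of geodesics. Equivalently, they hold uniformly as one approaches any given point.

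By passing to subsequences, such estimates also hold along any sequence of configurations whose diameters, and whose distances from a fixed compact set, tend to $0$.

## 2. Comparison of medians up to fourth order

In Sections 2 and 3, $X$ is locally geodesic. Let $I=[x,z]$ be a short geodesic with length $h$ and midpoint $m$, and let $y$ be a nearby point. Put $R=R(y,I)=\max_{u\in I}|yu|$, so that $h\le2R$. Define
$$\delta(y,I)=|ym|^2-\tfrac12|yx|^2-\tfrac12|yz|^2+\tfrac14h^2,$$
$$\Delta(y,I)=2\operatorname{cs}\tfrac h2\,\operatorname{md}|ym|-\operatorname{md}|yx|-\operatorname{md}|yz|+2\operatorname{md}\tfrac h2 .$$
Then $\Delta=0$ in $M_K$, and $\Delta\le0$ in $\mathrm{CAT}(K)$ spaces. Taylor expansion gives
$$\Delta=\delta+K\Pi+O(R^6),\qquad \Pi=\frac{|yx|^4+|yz|^4}{24}-\frac{|ym|^4}{12}-\frac{h^2|ym|^2}{8}-\frac{h^4}{192}. \tag{2.1}$$
For a Euclidean triangle $xyz$ of area $T$, the law of cosines at $m$ gives $\Pi=-T^2/3$.

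The aim of this section is to derive $\Delta\le o(R^4)$ from $(P_K)$. As in [Sa] and [LPZ], we start by adding quadrilateral inequalities along a geodesic. The new difficulty is that this procedure amplifies the errors.

Let $n$ and $y'$ be the midpoints of $[y,x]$ and $[y,z]$, and put
$$Q_1=Q(x,n,y',m),\quad Q_2=Q(y,n,m,y'),\quad Q_3=Q(x,n,z,m),\quad Q_4=Q(n,y,z,m).$$
Expanding the definitions gives
$$\delta(y,I)=2\delta(y',I)-Q_1-Q_2,\qquad \delta(y,I)=\tfrac12|yz|^2-Q_3-Q_4. \tag{2.2}$$
Let $y_j\in[y,z]$ be at distance $2^{-j}|yz|$ from $z$, and let $Q_i^j$ be $Q_i$ formed with $y_j$ in place of $y$. Using the first identity $k$ times and then the second, we get
$$\delta(y,I)=2^{-k-1}|yz|^2-\sum_{j=0}^{k-1}2^j(Q_1^j+Q_2^j)-2^k(Q_3^k+Q_4^k). \tag{2.3}$$

**Lemma 2.1.** *(a) Suppose that $Q\ge-O(\mathrm{diam}^4)$ in $X$. Consider a shrinking sequence of quadruples with diameter $O(r)$ and $Q=o(r^2)$. Then every limit of their distances divided by $r$ is realized by a Euclidean parallelogram, possibly degenerate.*

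*(b) Condition $(P_K)$ is unchanged if $S$ is replaced by any continuous function $S'$ of the six distances that is homogeneous of degree $4$ and equals the squared area on Euclidean parallelograms.*

*Proof.* (a) Taking $2^k\in[1/R,2/R]$ in (2.3) shows that $\delta\le O(R^3)$. Let $m$ be the midpoint of $[A,C]$. Rescale by $1/r$ and pass to a subsequence along which all distances converge. In the limit,
$$a^2+b^2\ge\tfrac12e^2+2|Bm|^2,\qquad c^2+d^2\ge\tfrac12e^2+2|Dm|^2,\qquad |Bm|+|Dm|\ge f.$$
Since $Q=0$ in the limit, these are all equalities and $|Bm|=|Dm|$. Hence $a^2+b^2=c^2+d^2$. The other diagonal gives $b^2+c^2=d^2+a^2$. Thus $a=c$, $b=d$ and $e^2+f^2=2a^2+2b^2$. These are the distances of the parallelogram obtained by completing a Euclidean triangle with sides $a,b,e$.

(b) Either version of the condition implies the hypothesis of (a). Suppose that one version holds and the other fails, for a fixed $\varepsilon$, along a shrinking sequence with diameters $r$. Then $Q=O(r^4)$ along this sequence. By (a), $S-S'=o(r^4)$, a contradiction. ∎

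From here to the end of Section 3, assume $(P_K)$.

**Lemma 2.2.** $\Delta(y,I)\le2\Delta(y',I)+o(R^4)$.

*Proof.* Suppose that $\Delta(y,I)-2\Delta(y',I)\ge\varepsilon R^4$ along a shrinking sequence. By (2.1) and (2.2), $Q_1+Q_2\le O(R^4)$. Hence $Q_1$ and $Q_2$ are both $O(R^4)$.

Rescale by $1/R$ and pass to a subsequence along which all distances converge. By Lemma 2.1, the two quadruples become parallelograms. In the limit, therefore,
$$|ny'|=\tfrac12|xz|,\qquad |y'm|=\tfrac12|xy|,\qquad |nm|=\tfrac12|yz|,$$
and the equations $Q_1=Q_2=0$ determine $|xy'|$ and $|ym|$.

So every distance occurring in $Q_1$, $Q_2$, $\Delta(y,I)$ and $\Delta(y',I)$ has the value it takes in a Euclidean triangle $xyz$. Let $T$ be the area of this triangle. The two parallelograms and the triangle $xy'z$ each have area $T/2$. By (2.1), (2.2) and $(P_K)$,
$$\limsup\frac{\Delta(y,I)-2\Delta(y',I)}{R^4}\le 2\cdot\frac K3\cdot\frac{T^2}4-\frac K3T^2+2\cdot\frac K3\cdot\frac{T^2}4=0,$$
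a contradiction. ∎

**Lemma 2.3.** *For every point of $X$ and every $\varepsilon\in(0,1)$, there is a constant $C$ such that*
$$\Delta(y,I)\le9\varepsilon Rh^2+CR^4$$
*in a neighbourhood of that point.*

*Proof.* By (2.1), it suffices to estimate $\delta$. We first claim that there is $\lambda\in(0,1)$ such that, near the given point,
$$|yz|\le\lambda h\quad\Longrightarrow\quad Q_i\ge-\varepsilon^2h^4\quad(i=1,2,3,4). \tag{2.4}$$

Consider a shrinking sequence with $|yz|=o(h)$. Both $|xn|$ and $|nz|$ equal $h/2+o(h)$, so $Q_3=-|nm|^2+o(h^2)$. Since $Q_3\ge-O(h^4)$, we get $|nm|=o(h)$. After rescaling by $1/h$, the four quadruples therefore converge to
$$(x,m,z,m),\quad(z,m,m,z),\quad(x,m,z,m),\quad(m,z,z,m).$$
These are parallelograms of zero area. So $S=o(h^4)$, and $(P_K)$ gives $Q_i\ge-o(h^4)$. This proves (2.4).

Shrink the neighbourhood so that $h<\min(\lambda,\frac12)$. Let $k$ be the least integer with $2^{-k}R\le\varepsilon h^2$. Then $k\ge1$ and $2^k<2R/(\varepsilon h^2)$. We estimate the terms of (2.3).

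* The first term is at most $\varepsilon Rh^2/2$.
* The indices $j\le k$ with $2^{-j}R\le\lambda h$ include $j=k$. By (2.4), they contribute at most $2^{k+1}\cdot2\varepsilon^2h^4\le8\varepsilon Rh^2$.
* For every other $j$, the quadruples have diameter at most $4\cdot2^{-j}R/\lambda$. These indices contribute at most a constant times $\lambda^{-4}R^4\sum_j2^{-3j}$. ∎

**Proposition 2.4.** $\Delta(y,I)\le o(R^4)$.

*Proof.* Put $g=h/10$. For $|j|\le4$, let $J_j\subset I$ be the segment of length $h/5$ centred at signed distance $jg$ from $m$. Then
$$\Delta(y,I)=\sum_{|j|\le4}\omega_j\,\Delta(y,J_j),\qquad \omega_j=\frac{\operatorname{sn}((5-|j|)g)}{\operatorname{sn}g}>0,\qquad \sum\omega_j=25+O(h^2). \tag{2.5}$$
Indeed, the terms involving $y$ agree by the addition formula for $\operatorname{sn}$. The constant terms agree because both sides vanish for $y=m$.

Fix a point of $X$ and $\varepsilon>0$, and let $(y,I)$ be sufficiently close to this point. Define pairs $(p_k,I_k)$, starting from $(p_0,I_0)=(y,I)$, as follows. Among the nine subsegments of $I_k$ in (2.5), let $I_{k+1}$ maximize $\Delta(p_k,\cdot)$. Obtain $p_{k+1}$ from $p_k$ by moving halfway towards an endpoint of $I_{k+1}$, and then halfway again towards the same endpoint.

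The length of $I_k$ is $h_k=5^{-k}h$. The numbers $R_k=R(p_k,I_k)$ satisfy $R_{k+1}\le R_k/4+h_{k+1}$, so
$$R_k\le4^{-k}(R+4h)\le9\cdot4^{-k}R. \tag{2.6}$$
After the first halving, the value of $R(\cdot,I_{k+1})$ is at most $R_k/2+h_k/5\le R_k$. All these configurations stay within $O(R)$ of $I$. So Lemma 2.2 applies to both halvings, each time with error at most $\varepsilon R_k^4$.

With $u_k=\max\{\Delta(p_k,I_k),0\}$, we obtain
$$u_k\le(1+C_0h_k^2)\,(100\,u_{k+1}+75\,\varepsilon R_k^4),$$
where $C_0$ depends only on $K$. The product of the factors $1+C_0h_k^2$ is at most $2$ when $h$ is small. Since $100<4^4$, iterating and using (2.6) gives
$$u_0\le2\cdot100^ku_k+C_1\varepsilon R^4$$
for all $k$, with an absolute constant $C_1$.

The pairs $(p_k,I_k)$ shrink to the point $\bigcap_k I_k$. Apply Lemma 2.3 at that point, with an arbitrary $\varepsilon'\in(0,1)$. For large $k$ it gives
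$$100^ku_k\le81\,\varepsilon'Rh^2+C\,(9R)^4\,(100/256)^k.$$
Hence $100^ku_k\to0$, and so $u_0\le C_1\varepsilon R^4$. ∎

## 3. Removing the error term

An error $o(R^4)$ says little about very thin triangles. We treat these by cutting them into small cells and using a discrete form of the second variation formula.

### Small configurations

Parametrize $I$ by arc length as $\gamma:[0,h]\to X$, and let bars denote comparison points in $M_K$. Put
$$G(s)=\operatorname{md}|y\gamma(s)|-\operatorname{md}|\bar y\bar\gamma(s)|.$$
Then $G(0)=G(h)=0$ and
$$\Delta(y,\gamma|_{[s-g,s+g]})=2\operatorname{cs}g\;G(s)-G(s-g)-G(s+g). \tag{3.1}$$
Suppose $G$ has a positive maximum at $s$, and take $g=\min(s,h-s)$. Then (3.1) and Proposition 2.4 give $(2\operatorname{cs}g-1)\max G\le o(R^4)$. So in all cases $\max G\le o(R^4)$.

We rewrite this estimate in a form that can be iterated. Put $\Phi(x,y)=2\operatorname{md}|xy|$. For $t\in[0,1]$, put $\tau=t(1-t)$. The *$t$-point* $x_t$ of a short geodesic $[x_0,x_1]$ of length $h$ is its point at distance $s$ from $x_0$, where $(1-t)\operatorname{sn}s=t\operatorname{sn}(h-s)$. Put
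$$\nu=(1-K\tau\Phi(x_0,x_1))^{1/2}.$$
In the standard vector model of $M_K$ one has $x_t=((1-t)x_0+tx_1)/\nu$. The bound on $G$ therefore reads
$$\nu\,\Phi(y,x_t)\le(1-t)\Phi(y,x_0)+t\,\Phi(y,x_1)-\tfrac2K(1-\nu)+o(r^4). \tag{3.2}$$
Here $r$ is the diameter of the configuration. For $K=0$, the term $\frac2K(1-\nu)$ means $\tau\Phi(x_0,x_1)$. In $M_K$, (3.2) is an equality without error term.

We need two consequences. First, let $u,v$ lie on the sides of a small triangle. Applying (3.2) twice gives $\Phi(u,v)\le\Phi(\bar u,\bar v)+o(r^4)$. Hence
$$|uv|\le|\bar u\bar v|+o(r^2). \tag{3.3}$$

Second, let $[y_0,y_1]$ be another geodesic, with $t$-point $y_t$ and factor $\nu'$. Apply (3.2) three times and use the identity $2(1-\nu\nu')=(1-\nu^2)+(1-\nu'^2)+(\nu-\nu')^2$. This gives
$$\begin{aligned}\nu\nu'\,\Phi(x_t,y_t)\le{}&(1-t)^2\Phi(x_0,y_0)+t^2\Phi(x_1,y_1)\\&+\tau\big[\Phi(x_0,y_1)+\Phi(x_1,y_0)-\Phi(x_0,x_1)-\Phi(y_0,y_1)\big]\\&+|K|\big(\Phi(x_0,x_1)-\Phi(y_0,y_1)\big)^2+o(r^4).\end{aligned} \tag{3.4}$$
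All these estimates are uniform in $t$.

### Thin triangles

For the rest of this section, we work in a sufficiently small ball about an arbitrary point of $X$.

**Lemma 3.1.** *If $\alpha,\beta:[0,\ell]\to X$ are unit-speed geodesics with $\alpha(0)=\beta(0)$, then $|\alpha(s)\beta(s)|\le2|\alpha(\ell)\beta(\ell)|$ for all $s$.*

*Proof.* Put $w(s)=|\alpha(s)\beta(s)|$ and $W=\max w$. Assume $W>0$, and put $a=W/8$. For $s\in[a,\ell-a]$, write $\alpha_\pm=\alpha(s\pm a)$, $\beta_\pm=\beta(s\pm a)$ and $w_\pm=w(s\pm a)$. These four points have diameter $O(a)$.

By Proposition 2.4 and (2.1), $\delta\le O(R^4)$. Three applications of this bound give
$$4w(s)^2\le w_-^2+w_+^2+|\alpha_-\beta_+|^2+|\alpha_+\beta_-|^2-8a^2+O(a^4).$$
Combining this with $Q(\alpha_-,\alpha_+,\beta_+,\beta_-)\ge-O(a^4)$, we get
$$2w(s)^2\le w_-^2+w_+^2+Ca^4,$$
with one constant $C>0$ for the whole ball.

So $w(s)^2-Ca^2s(\ell-s)$ has positive second differences of step $a$. Its maximum is therefore attained within $a$ of an endpoint, where $w\le w(\ell)+2a$. Hence
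$$W^2(1-C\ell^2/256)\le(w(\ell)+W/4)^2.$$
If the ball is small enough, the left side is at least $(3W/4)^2$. Thus $W\le2w(\ell)$. ∎

**Lemma 3.2.** *Fix points $p\ne m$. Consider sequences $x,y\to m$ and $0<w\to0$ with $|px|=|py|$ and $|xy|\le w$. Then in the triangle $pxy$,*
$$|pz|\le|\bar p\bar z|+o(w^2)\qquad\text{uniformly in }z\in[x,y].$$

*Proof.* Put $\ell=|px|$, and let $z$ be the $t$-point of $[x,y]$. Fix $L\ge1$ and a small $\sigma>0$. Choose an integer $n$ such that $a=\ell/n\in[Lw,2Lw]$. For $0\le i\le n$, let $x_i\in[p,x]$ and $y_i\in[p,y]$ be at distance $ia$ from $p$. Let $z_i$ be the $t$-point of $[x_i,y_i]$, with factor $\nu_i$. Thus $z_0=p$ and $z_n=z$.

By Lemma 3.1, $c_i:=\Phi(x_i,y_i)=O(w^2)$. The same lemma shows that $[p,x]$ and $[p,y]$ converge to the compact set $[p,m]$. Each cell $\{x_i,y_i,x_{i+1},y_{i+1}\}$ has diameter $O(a)$. So the error terms in (3.4), for all cells, are bounded by a common $\eta=o(a^4)$. The $O$-constants below do not depend on $i$, $t$, $L$ or $\sigma$.

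Put $s_i=ia+\sigma$. For a given $i$, put
$$\theta=\frac{\operatorname{sn}s_{i+1}}{\operatorname{sn}s_i},\quad A=2\operatorname{md}a,\quad E=\Phi(x_i,y_{i+1}),\quad F=\Phi(y_i,x_{i+1}),\quad U=E+F-2A.$$
Far enough along the sequence, $\theta\in[\frac12,2]$ for all $i$.

*The diagonals.* Apply (3.4) to $[x_i,y_{i+1}]$ and $[y_i,x_{i+1}]$ with parameter $1/(1+\theta)$. The left side is nonnegative, so
$$U\le\theta c_i+\theta^{-1}c_{i+1}+O\big((E-F)^2+\eta\big).$$
The distance from $p$ changes by $a$ between the ends of each diagonal, so $E,F\ge A$. Thus $|E-F|\le U=O(a^2)$. Absorbing the quadratic term on the left gives $U=O(w^2+\eta)$. Consequently,
$$U\le\theta c_i+\theta^{-1}c_{i+1}+O(w^4+\eta). \tag{3.5}$$

*The step from $z_i$ to $z_{i+1}$.* Apply (3.4) to $[x_i,y_i]$ and $[x_{i+1},y_{i+1}]$ with parameter $t$:
$$\nu_i\nu_{i+1}\Phi(z_i,z_{i+1})\le A+\tau(U-c_i-c_{i+1})+O(w^4+\eta).$$
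We have $(\nu_i\nu_{i+1})^{-1}=1+\frac12K\tau(c_i+c_{i+1})+O(w^4)$ and $1-\frac12KA=\operatorname{cs}a$. Together with (3.5), this gives
$$\Phi(z_i,z_{i+1})\le A+\tau\big[(\theta-\operatorname{cs}a)c_i+(\theta^{-1}-\operatorname{cs}a)c_{i+1}\big]+O(w^4+\eta).$$
By the addition formula,
$$\theta-\operatorname{cs}a=\operatorname{sn}a\operatorname{ct}s_i,\qquad \theta^{-1}-\operatorname{cs}a=-\operatorname{sn}a\operatorname{ct}s_{i+1}.$$
Since $\operatorname{md}$ is convex near $0$, we also have $\Phi(z_i,z_{i+1})\ge A+2\operatorname{sn}a\,(|z_iz_{i+1}|-a)$. Therefore
$$|z_iz_{i+1}|\le a+\tfrac\tau2\big(c_i\operatorname{ct}s_i-c_{i+1}\operatorname{ct}s_{i+1}\big)+O\big((w^4+\eta)/a\big).$$

*Summation.* The middle terms telescope, and $c_0=0$. For fixed $L$ we have $\eta/a^2=o(w^2)$. Hence
$$|pz|\le\ell-\tfrac\tau2c_n\operatorname{ct}(\ell+\sigma)+O(w^2/L^2)+o(w^2).$$
In $M_K$, equality in (3.2) gives $\Phi(\bar p,\bar z)=2\operatorname{md}\ell-\tau c_n\operatorname{cs}\ell+O(w^4)$. Since $\ell\to|pm|>0$, it follows that
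$$|\bar p\bar z|=\ell-\tfrac\tau2c_n\operatorname{ct}\ell+o(w^2).$$
Subtract, divide by $w^2$ and take the upper limit. Then let $L\to\infty$ and $\sigma\to0$. ∎

### Proof that $(P_K)$ implies curvature $\le K$

Fix a point $p$ and a unit-speed geodesic $\gamma:[0,h]\to X$ in the small ball. We claim that for each $s\in(0,h)$,
$$\Delta(p,\gamma|_{[s-g,s+g]})\le o(g^2)\qquad\text{as }g\to0. \tag{3.6}$$

Put $m=\gamma(s)$. If $m=p$, the left side is zero. Otherwise, label the points $\gamma(s\pm g)$ as $x,y$ so that $|px|\ge|py|$. Choose $x^*\in[p,x]$ with $|px^*|=|py|$. Then $|xx^*|\le2g$ and $|x^*y|\le4g$.

Glue the solid comparison triangles of $px^*y$ and $x^*xy$ along $[\bar x^*,\bar y]$. By (F2), the resulting space $\Sigma$ is $\mathrm{CAT}(K)$. Its geodesic from $\bar p$ to $\bar m$ meets the common side at a point $\bar z$, which corresponds to some $z\in[x^*,y]$. By Lemma 3.2 and (3.3),
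$$|pm|\le|pz|+|zm|\le d_\Sigma(\bar p,\bar m)+o(g^2).$$
In $\Sigma$ we have
$$\Delta(\bar p,[\bar x,\bar y])\le0,\qquad d_\Sigma(\bar p,\bar x)\le|px|,\qquad d_\Sigma(\bar p,\bar y)=|py|.$$
This proves (3.6).

Define $G$ as before, with apex $p$. By (3.1) and (3.6),
$$\liminf_{g\to0}\frac{G(s-g)+G(s+g)-2G(s)}{g^2}\ge-KG(s).$$
Suppose that $M=\max G>0$. Then $G(s)-2Ms(h-s)/h^2$ has a positive maximum at an interior point, where $0<G\le M$. Its lower second difference quotient there is at least $M(4/h^2-|K|)$. This is positive because the ball is small, which is impossible at a maximum.

So $G\le0$. Taking $p$ to be the centre of the ball shows that smaller concentric balls are convex. By (F1), they are $\mathrm{CAT}(K)$. ∎

## 4. Proofs of Theorems 1, 2 and 3(a)

Let $K\neq0$. In the notation (1.1), put
$$H_\pm=(\operatorname{cs}x+\operatorname{cs}d)(\operatorname{cs}y+\operatorname{cs}f)-(1+\operatorname{cs}a)\big(\operatorname{cs}b+\operatorname{cs}(x\pm y)\big).$$
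The upper condition says that $H_+/K\ge0$, and the lower condition says that $-H_-/K\ge0$. Both expressions vanish if $x=0$ or $y=0$.

**Lemma 4.1.** *In a locally geodesic space, each of $(E_K)$, the upper condition and the lower condition implies $(P_K)$.*

*Proof.* Let $r$ be the diameter of the quadruple. Twice the left side of $(E_K)$ equals $Q+\frac K3S_E+O(r^6)$, where
$$S_E=\tfrac1{16}(e^4+6e^2f^2+f^4)-\tfrac14(a^4+b^4+c^4+d^4).$$
Similarly, in the notation (1.1),
$$H_+/K=Q(A,A',B',B)-(x-y)^2+\tfrac K3T_++O(r^6),$$
$$-H_-/K=Q(A,A',B,B')-(x-y)^2-\tfrac K3T_-+O(r^6),$$
where
$$\begin{aligned}T_\pm={}&\tfrac14\big(x^4+y^4+d^4+f^4-a^4-b^4-(x\pm y)^4\big)\\&+\tfrac34\big((x^2+d^2)(y^2+f^2)-a^2b^2-a^2(x\pm y)^2\big).\end{aligned}$$

Suppose that the quadruple appearing in $Q$ is a parallelogram spanned by vectors $u,v$. Its sides are $|u|,|v|,|u|,|v|$, and its squared diagonals are $|u|^2+|v|^2\pm2u\cdot v$. Substitution shows that $S_E$, $T_+$ and $-T_-$, in their respective cases, equal $|u|^2|v|^2-(u\cdot v)^2$, the squared area. Now discard the terms $-(x-y)^2$ and apply Lemma 2.1(b). ∎

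The next lemma refines [BN2, Lemma 6.1].

**Lemma 4.2.** *Under any of these three conditions, geodesics of length less than $D_K$ are unique and depend continuously on their endpoints.*

*Proof.* Let $\gamma,\gamma_n:[0,1]\to X$ be constant-speed geodesics with $\gamma_n(0)\to\gamma(0)$ and $\gamma_n(1)\to\gamma(1)$. We may assume that $\gamma$ has length $l\in(0,D_K)$. The maps are uniformly Lipschitz, so it suffices to prove convergence on a dense set of parameters.

Put $\rho_n(t)=|\gamma(t)\gamma_n(t)|$. The triangle inequality through the nearer endpoint gives $\rho_n(t)\le l+o(1)$.

Apply $(E_K)$ to the quadruple $(\gamma(0),\gamma(\frac12),\gamma(1),\gamma_n(\frac12))$, or apply the lower condition with $(A,A',B,B')$ equal to this quadruple. We get, respectively,
$$4\operatorname{cs}\tfrac l2\,\operatorname{md}\big(\tfrac12\rho_n(\tfrac12)\big)\le o(1),\qquad (1+\operatorname{cs}l)\operatorname{md}\rho_n(\tfrac12)\le o(1).$$
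In both cases the midpoints converge. By iteration, so do all dyadic points.

Under the upper condition, take $(A,A',B,B')=(\gamma(0),\gamma(t),\gamma_n(t),\gamma(1))$. This gives
$$\big(\operatorname{cs}((1-t)l)+\operatorname{cs}l\big)\operatorname{md}\rho_n(t)\le o(1).$$
The first factor is positive when $(1-t)l<D_K-l$, so $\rho_n(t)\to0$ for these $t$. Now repeat the argument for the restrictions to $[0,t]$. The permitted step length does not decrease, so finitely many repetitions reach any given parameter. ∎

**Sufficiency in Theorem 2, and Theorem 3(a).** By Lemma 4.1 and Section 3, the space has curvature $\le K$. By Lemma 4.2 and (F3), it is $\mathrm{CAT}(K)$. ∎

**Necessity in Theorem 2.** This direction is due to [BN2]; we include a short proof. Let $m$ be the midpoint of $[A,C]$. The triangles $ABC$ and $ADC$ have perimeter less than $2D_K$, and $e,f<D_K$. For $K>0$, comparison in these triangles gives
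$$\operatorname{cs}a+\operatorname{cs}b+\operatorname{cs}c+\operatorname{cs}d\le2\operatorname{cs}\tfrac e2\,\big(\operatorname{cs}|Bm|+\operatorname{cs}|Dm|\big)\le4\operatorname{cs}\tfrac e2\operatorname{cs}\tfrac f2.$$
The last step uses the sum-to-product formula and $|Bm|+|Dm|\ge f$. For $K<0$, both inequalities are reversed. ∎

**Necessity in Theorem 1.** For $K\ne0$, a $\mathrm{CAT}(K)$ ball satisfies $(E_K)$, and hence $(P_K)$ by Lemma 4.1. For $K=0$, it satisfies $Q\ge0$ by (F4). Sufficiency was proved in Section 3. ∎

## 5. Proof of Theorem 3(b)

Rescale so that $K=1$. By Theorem 3(a), we may assume throughout that $X$ is a geodesic $\mathrm{CAT}(1)$ space of diameter at most $\pi$. The upper and lower conditions now read $N\le\sin x\sin y$ and $N\ge-\sin x\sin y$.

Extend $\langle U,V\rangle=\cos|UV|$ bilinearly to formal linear combinations of points, and write $\|v\|^2=\langle v,v\rangle$. In the notation (1.1), put
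$$\lambda_0=\frac{\cos x+\cos d}{1+\cos a},\qquad \mu_0=\frac{\cos y+\cos f}{1+\cos a}.$$
Then $\lambda_0<0$ if and only if $x+d>\pi$, and $\mu_0<0$ if and only if $y+f>\pi$. Direct expansion gives, for all real $\lambda,\mu$,
$$\|A'-\lambda A\|^2=\sin^2x+(\cos x-\lambda)^2,\qquad \|B'-\mu B\|^2=\sin^2y+(\cos y-\mu)^2, \tag{5.1}$$
$$\langle A'-\lambda A,B'-\mu B\rangle=N-(\cos x-\lambda)(\cos y-\mu)+(1+\cos a)(\lambda-\lambda_0)(\mu-\mu_0). \tag{5.2}$$
The vector $v=A'-\lambda_0A$ satisfies $\langle v,B\rangle=\lambda_0-\cos x$. Hence
$$N=\langle v,B'\rangle-\cos y\,\langle v,B\rangle,\qquad \|v\|^2-\langle v,B\rangle^2=\sin^2x. \tag{5.3}$$

When $\lambda_0<0$, identify $[A,A']$ with an arc of the unit circle in $\mathbb R^2$. Then $v/\|v\|$ corresponds to an interior point of $[A,A']$, which we call $V$.

### Either condition implies (R)

Suppose that $|CU|=x$ and $|CW|=y$ lie in $(0,\pi)$, and put $b=|UW|$. Then
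$$\operatorname{cosq}_1(\overrightarrow{CU},\overrightarrow{CW})=-\operatorname{cosq}_1(\overrightarrow{CU},\overrightarrow{WC})=\frac{\cos b-\cos x\cos y}{\sin x\sin y}.$$
Either condition gives $\cos b\ge\cos(x+y)$. Since $b\le\pi$, this implies $x+y+b\le2\pi$. Sides of length $\pi$ are handled by moving $U$ and $W$ slightly towards $C$. So all perimeters are at most $2\pi$.

Now let $AA'B$ be a triangle of perimeter less than $2\pi$ with $x+d>\pi$. Put $y=|BV|$, and let $\bar y$ be the corresponding comparison distance. If $y=0$, the triangle is a segment and there is nothing to prove.

Otherwise, let $B_s\in[B,V]$ be at distance $s$ from $B$, and put $g(s)=\langle v,B_s\rangle$. Computing in the comparison triangle and using (5.3), we find
$$g(0)=\|v\|\cos\bar y,\qquad \sin x=\|v\|\sin\bar y,\qquad g(y)=\|v\|.$$

By (5.3), the upper condition for $(A,A',B,B_s)$ says that
$$g(s)-g(0)\cos s\le\sin x\sin s.$$
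The lower condition for $(A,A',B_s,B)$ says that
$$\langle A'-\lambda_sA,\;B-(\cos s)B_s\rangle\ge-\sin x\sin s,$$
where $\lambda_s=\lambda_0+O(s)$ and $\langle A,B-(\cos s)B_s\rangle=O(s)$. In either case,
$$g(s)\le g(0)+s\sin x+O(s^2).$$

On the other hand, $v$ is a positive combination of $A$ and $A'$. Comparison in the triangles $ABV$ and $A'BV$ therefore gives
$$g(s)\sin y\ge g(0)\sin(y-s)+g(y)\sin s.$$
Comparing first-order terms at $s=0$, we get $g(y)\le g(0)\cos y+\sin x\sin y$. This says that $1\le\cos(y-\bar y)$. So $y=\bar y$, and (F5) proves (R).

### (R) implies both conditions

Call a triple of points *large* if two of its distances have sum greater than $\pi$. Say that a point $W$ is *linear on* a unit-speed geodesic $\gamma$ if $\cos|W\gamma(s)|$ is a linear combination of $\cos s$ and $\sin s$.

**Lemma 5.1.** *Assume (R). Each point of a large triple is linear on the opposite side, provided that side has length less than $\pi$.*

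*Proof.* For perimeter less than $2\pi$, this follows directly from (R). Suppose that the perimeter is $2\pi$. Let $W$ be the point and $\gamma$ the opposite side, and put $u(s)=|W\gamma(s)|$. Choose a shortest interval $[s_1,s_2]$ with
$$u(s_1)+u(s_2)+s_2-s_1=2\pi.$$

We show that $u(s_0)=\pi$ for some $s_0$. This is clear if $s_1=s_2$. Otherwise, slightly smaller intervals form with $W$ large triangles of perimeter less than $2\pi$. By (R) and continuity, $W$ is linear on $\gamma|_{[s_1,s_2]}$. Put
$$s_0=s_1+\pi-u(s_1)=s_2-\pi+u(s_2)\in[s_1,s_2].$$
The functions $\cos u(s)$ and $-\cos(s-s_0)$ agree at $s_1$ and $s_2$. Since $s_2-s_1<\pi$, they agree on $[s_1,s_2]$. So $u(s_0)=\pi$.

The triangle inequality and the perimeter bound now give $u(s)=\pi-|s-s_0|$ for all $s$. Thus $W$ is linear on $\gamma$. ∎

We now prove that $|N|\le\sin x\sin y$. This statement is symmetric under exchanging $(A,A')$ with $(B,B')$.

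**Case 1: $\lambda_0\ge0$ and $\mu_0\ge0$.** For $\lambda,\mu\ge0$, apply (F4) to the points $\lambda A,A',\mu B,B'$ of the cone over $X$. (The same device is used with $\lambda=\mu=1$ in [BBS].) This gives
$$|\langle A'-\lambda A,B'-\mu B\rangle|\le\|A'-\lambda A\|\,\|B'-\mu B\|. \tag{5.4}$$

*Lower bound.* By symmetry, assume $x\ge y$. Define $t$ by $\lambda_0=\cos x-t\sin x$. Then $t\le\cot x\le\cot y$, so $\mu=\cos y-t\sin y\ge0$. With $\lambda=\lambda_0$, formulas (5.1), (5.2) and (5.4) give
$$N-t^2\sin x\sin y\ge-(1+t^2)\sin x\sin y,$$
as required.

*Upper bound when $x+y>\pi$.* Since $d\le\pi-x$, we have $b\ge y-d\ge x+y-\pi$. Hence $\cos b+\cos(x+y)\le0$, and so $H_+\ge0$.

*Upper bound when $x+y\le\pi$.* The interval $[-\cot y,\cot x]$ is nonempty. For $t$ in this interval, the numbers
$$\lambda=\cos x-t\sin x,\qquad \mu=\cos y+t\sin y$$
are nonnegative.

Some such $t$ satisfies $(\lambda-\lambda_0)(\mu-\mu_0)\ge0$. This is clear if either factor vanishes somewhere. If neither vanishes, both are negative throughout, because $\lambda=0$ at one endpoint and $\mu=0$ at the other. For this $t$, formulas (5.1), (5.2) and (5.4) give
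$$N+t^2\sin x\sin y\le(1+t^2)\sin x\sin y,$$
as required.

**Case 2: one of $\lambda_0,\mu_0$ is negative, say $\lambda_0<0$.** For every $W\in X$,
$$\langle v,W\rangle\le\|v\|\cos|VW|,$$
with equality if the triple $A,A',W$ is large. For large triples this follows from Lemma 5.1. Other triples have perimeter less than $2\pi$, and for them it is the $\mathrm{CAT}(1)$ comparison.

The triple $A,A',B$ is large, so (5.3) gives $\|v\|\sin|VB|=\sin x$ and
$$N\le N^*:=\|v\|\big(\cos|VB'|-\cos y\cos|VB|\big).$$
The triple $V,B,B'$ has perimeter at most $2\pi$, so it embeds in the unit sphere. By the spherical law of cosines,
$$|N^*|\le\|v\|\sin|VB|\sin y=\sin x\sin y.$$
This proves the upper bound.

If $A,A',B'$ is large, then $N=N^*$ and the lower bound follows too. By symmetry, the lower bound also holds if $\mu_0<0$ and $B,B',A'$ is large.

Suppose that neither alternative applies. Then $x+f\le\pi$ and $x+b\le\pi$. If $\mu_0$ were negative, then $(x+d)+(y+f)>2\pi$ would give $y+d>\pi$, making $B,B',A'$ large. So $\mu_0\ge0$, that is, $f\le\pi-y$.

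Now $b\le x+f\le\pi+x-y$ and $b\le\pi-x$, so $b+|x-y|\le\pi$. Hence $\cos b+\cos(x-y)\ge0$. Since $\lambda_0\mu_0\le0$, we conclude that $H_-\le0$, which is the lower bound. This completes the proof of Theorem 3. ∎

### Examples for $K=1$

1. Consider a tripod of diameter at most $\pi$ with legs $l_1\ge l_2\ge l_3>0$. By Theorem 3(b), it satisfies the cosine conditions exactly when $2l_1+l_2+l_3\le\pi$. The counterexample of [BN2] is the case $l_1=l_2=l_3=\pi/4+\varepsilon$.

2. Given $D<\pi$, take a solid spherical triangle $T$ with base of length $D$. Choose its apex so close to the midpoint of the base that every point of $T$ is at distance less than $\pi/2$ from the apex. Cut off a small corner at the apex along a geodesic, leaving a closed convex set $T_0$. Glue two copies of $T$ along $T_0$.

   The result is $\mathrm{CAT}(1)$ by (F2). A triangle with all vertices in one copy is spherical. Any other triangle has a vertex in each of the two corners, so all its sides are shorter than $\pi/2$. Thus (R) holds. This space satisfies $|\operatorname{cosq}_1|\le1$ and has diameter at least $D$. Its geodesics branch, so it does not embed isometrically in any sphere.

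## References

* **[BBS]** Y. Boukhateb, V.-E. Brunel, A. J. Stromme, *Geometry and barycenters in large CAT(κ) spaces*, arXiv:2610.17909.
* **[BH]** M. R. Bridson, A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Springer, 1999.
* **[BN1]** I. D. Berg, I. G. Nikolaev, *Quasilinearization and curvature of Aleksandrov spaces*, Geom. Dedicata 133 (2008), 195–218.
* **[BN2]** I. D. Berg, I. G. Nikolaev, *A K-quadrilateral cosine characterization of Aleksandrov spaces of curvature bounded above*, arXiv:1512.01736. Citations refer to this version. See also *Characterization of Aleksandrov spaces of curvature bounded above by means of the metric Cauchy–Schwarz inequality*, Michigan Math. J. 67 (2018), 289–332.
* **[LP]** N. Lebedeva, A. Petrunin, *Curvature bounded below: a definition a la Berg–Nikolaev*, arXiv:1008.3318.
* **[LPZ]** N. Lebedeva, A. Petrunin, V. Zolotov, *Quadratic metric comparisons*, arXiv:2512.03353.
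* **[Sa]** T. Sato, *An alternative proof of Berg and Nikolaev's characterization of CAT(0)-spaces via quadrilateral inequality*, Arch. Math. 93 (2009), 487–490.
* **[Sc]** C. Schötz, *The trapezoid comparison inequality in metric spaces with curvature bounded above*, arXiv:2609.02284.
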